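# Matching One-Shot Bounds and the Capacity Region of Multi-Party Purity Distillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study purity distillation by $k$ senders and a receiver who share a quantum state and communicate over rate-limited dephasing links. For more than one sender, previous work gives only inner bounds, most recently those of Bernard and Padakandla. We prove one-shot achievability and converse bounds whose gap does not depend on the state, its dimension or the link rates. The main tool is a sequential instrument simulation protocol that works for all input states at once. We also give an explicit inner bound that strictly enlarges the one-shot region of Bernard and Padakandla, and we show that its asymptotic form regularizes to the capacity region. For networks of maximally correlated sources, including all pure tripartite qubit stabilizer states, the capacity is a single-letter linear program.

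## I. Introduction

How many pure qubits can distant parties extract from a shared state when every borrowed pure ancilla is charged to them? This *purity distillation* (PD) problem was posed by Horodecki et al. [2]. Devetak [3] solved it for one sender with unlimited one-way communication. Krovi and Devetak [4] then used Winter's measurement compression [8] to find the trade-off with the communication rate. Both answers are regularized formulas. One-shot bounds for one sender appear in [6], [7].

Atif and Pradhan [5] introduced the problem with two senders. Bernard and Padakandla [1] gave the first one-shot inner bound for it, using distributed instrument simulation. Their asymptotic purity is $\kappa+I(Y_1Y_2:B)$, where $\kappa$ is the purity available without communication, $Y_i$ is sender $i$'s measurement outcome and $B$ is the receiver's system. The correlation between $Y_1$ and $Y_2$ is used only to save communication. To our knowledge, no converse is known for two or more senders. We obtain the following results for any number $k$ of senders.

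**Matching one-shot bounds:** Thm. 2 gives an entropic upper bound on the net purity of every protocol. It is achievable to within $(2k+1)\log\lceil (k+1)/\delta\rceil$ qubits when the error is raised by $\delta$. For qubit systems, each sender needs to borrow only $O(\log(k/\delta))$ qubits, at any link rates.

**A larger explicit inner bound:** Thm. 3 turns the correlation among the outcomes into purity. It exceeds [1, Thm. 7] for every state, every choice of measurements and every nontrivial error, at the same rates and error (Prop. 1).

**The capacity region:** Thm. 4 determines the asymptotic trade-off as a regularized formula, and Thm. 5 evaluates it for networks of maximally correlated sources. For the three-qubit GHZ state at unit rates the capacity is $2$, while the bound of [1] is at most $1$, even after regularization.

The proofs rest on two observations. First, a PD protocol is equivalent to a distributed hypothesis test with rank constraints. Second, the acceptance probability of a test is monotone in each sender's effects, so it suffices to *dominate* a target measurement. Sec. III constructs an encoder that does this.

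## II. Preliminaries and Problem Statement

### A. Notation and one-shot information quantities

All systems and alphabets are finite, logarithms are to base 2, $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. A *sub-POVM* is a family of positive operators (effects) with sum at most $I$. CP stands for completely positive and PMF for probability mass function.

The senders Alice$_1,\dots,$ Alice$_k$ hold $A_1,\dots,A_k$, and Bob holds $B=A_0$. Their state is $\rho$, and $\varphi$ is a purification of it. Let $E_i$ comprise all systems of $\varphi$ except $A_i$. Put $d_i=\dim A_i$, $d=d_0\cdots d_k$ and
$$\kappa=\sum_{i=0}^k\big(\log d_i-H(A_i)\big).$$

An underline aggregates the senders. For sub-POVMs $\mu^{(i)}$ and PMFs $q_i$, we write $\mu_{\underline y}=\bigotimes_i\mu^{(i)}_{y_i}$ and $q=q_1\otimes\cdots\otimes q_k$. The associated states are
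$$\sigma^{\underline YB}=\sum_{\underline y}|\underline y\rangle\langle\underline y|\otimes \mathrm{Tr}_{\underline A}[\mu_{\underline y}\,\rho],\qquad \sigma_i^{Y_iE_i}=\sum_y|y\rangle\langle y|\otimes\mathrm{Tr}_{A_i}[\mu^{(i)}_y\varphi].$$
A *test* is a family of operators $0\le T_{\underline y}\le I_B$. Its acceptance probability is
$$\mathrm{acc}(\underline\mu,T)=\sum_{\underline y}\mathrm{Tr}\big[\rho\,(\mu_{\underline y}\otimes T_{\underline y})\big].$$

We use three one-shot quantities. The first two are as in [1].

- $D_H^\varepsilon(\sigma\|\tau)=-\log\min\{\mathrm{Tr}[T\tau]:0\le T\le I,\ \mathrm{Tr}[T\sigma]\ge1-\varepsilon\}$. It is $-\infty$ if no $T$ is feasible.
- $I_2^\varepsilon(Y:E)_\sigma=\min\log\|\tau^{-1/4}\sigma'\tau^{-1/4}\|_2^2$, where $\tau=\sigma^Y\otimes\sigma^E$. The minimum is over subnormalized $\sigma'$ in the support of $\tau$ with $\|\sigma'-\sigma\|_1\le\varepsilon$.
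- For a POVM $\mu$ on $A$, $H_0^\varepsilon(A|Y)$ is the least $\log r$ such that some projectors $\Pi_y$ of rank at most $r$ satisfy $\sum_y\mathrm{Tr}[\Pi_y\sqrt{\mu_y}\rho^A\sqrt{\mu_y}]\ge1-\varepsilon$.

**Fact 1** (Stein's lemma and asymptotic equipartition; see [16])**.** On $n$ independent copies and for fixed $\varepsilon\in(0,1)$, we have $\frac1nD_H^\varepsilon\to D$, $\limsup\frac1nI_2^\varepsilon\le I(Y:E)$ and $\limsup\frac1nH_0^\varepsilon\le H(A|Y)$.

### B. Purity distillation: problem statement

The following is the model of [1], [5] with $k$ senders.

**Definition 1.** In a *PD protocol*, party $i\in\{0,\dots,k\}$ borrows a pure ancilla of dimension $l_i$. Alice$_i$ maps her system and ancilla unitarily onto an output, a garbage and a message register, of dimensions $s_i$, $g_i$ and $M_i$. The messages are completely dephased and given to Bob. He maps all he holds unitarily onto an output and a garbage register, of dimensions $s_0$ and $g_0$.

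The *net purity* is $\sum_{i=0}^k\log(s_i/l_i)$. The *fidelity* is the probability that all outputs are found in $|0\rangle$. Let $P^\varepsilon(\underline M)$ be the largest net purity at fidelity at least $1-\varepsilon$ and message sizes at most $M_i$. The *capacity* at rates $\underline R$ is
$$\mathsf P(\underline R)=\inf_{\varepsilon>0}\ \liminf_{n\to\infty}\ \tfrac1n P^\varepsilon\big(\lfloor2^{nR_1}\rfloor,\dots,\lfloor 2^{nR_k}\rfloor\big)_{\rho^{\otimes n}} .$$

A fidelity $1-\varepsilon$ corresponds to a trace-norm error between $2\varepsilon$ and $2\sqrt\varepsilon$, so the criterion of [1] gives the same capacity. Unitarity forces $d_il_i=s_ig_iM_i$ and $d_0l_0M_1\cdots M_k=s_0g_0$. Hence
$$\text{net purity}=\log d-\sum_{i=0}^k\log g_i. \tag{1}$$

## III. Distributed Instrument Simulation with Sequential Instruments

**Theorem 1.** Let $\{\mathcal I_y\}$ be CP maps whose effects $\mu_y=\mathcal I_y^\dagger(I)$ form a sub-POVM. Suppose $\mu_y\le\lambda q(y)I$ for a PMF $q$. Put $\nu=\lambda$ if $\mu$ is a POVM, and $\nu=\lambda+1$ otherwise. Draw $y(1),\dots,y(N)$ independently from $q$.

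There are operators $W_m$, depending on this codebook, such that the maps $\mathcal E_m=\mathcal I_{y(m)}(W_m\,\cdot\,W_m^\dagger)$ have a trace non-increasing sum and, for every $y$,
$$\mathbb E\sum_{m=1}^N\mathbb 1\{y(m)=y\}\,\mathcal E_m-\frac{N}{N+\nu-1}\,\mathcal I_y\quad\text{is CP.}\tag{2}$$

**Remark 1.** The least admissible $\log\lambda$ is the max-information of $\mu$, which is known to govern one-shot measurement compression [9]. Our construction adapts classical rejection sampling [11], and its random product of contractions resembles the randomized Kaczmarz iteration [12]. The closest result we know is that of Kotowski and Oszmaniec [10]. Using the solution of the Kadison–Singer problem, they simulate any POVM with an $L$-dimensional ancilla and a flagged failure of probability $O(L^{-1/2})$. In (2) the failure is not flagged.

*Proof.* The encoder goes through the codewords in order, and makes a weak measurement to decide whether to stop at each one. The disturbance caused by the rejected codewords is scalar on average.

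**Design of the encoding instrument.** Discard symbols with $q(y)=0$. Put
$$Z_y=\frac{\mu_y}{q(y)}+\Big(I-\sum_{y'}\mu_{y'}\Big).$$
Then $\mu_y/q(y)\le Z_y\le\nu I$ and $\sum_yq(y)Z_y=I$, so $\nu\ge1$. Define
$$a_m=\frac1{N+\nu-m},\qquad b_m=2a_m-\nu a_m^2>0,$$
$$K_0=I,\qquad K_m=(I-a_mZ_{y(m)})K_{m-1},\qquad W_m=\sqrt{b_m/q(y(m))}\;K_{m-1}.$$
Since $Z_y^2\le\nu Z_y$,
$$K_{m-1}^\dagger K_{m-1}-K_m^\dagger K_m\ \ge\ b_mK_{m-1}^\dagger Z_{y(m)}K_{m-1}\ \ge\ W_m^\dagger\mu_{y(m)}W_m .$$
Summing over $m$ shows that $\sum_m\mathcal E_m$ is trace non-increasing.

**Analysis.** Independence of the codewords gives $\mathbb E K_{m-1}=x_mI$, where
$$x_m=\prod_{j<m}(1-a_j)=\frac{N+\nu-m}{N+\nu-1}.$$
With $J_m=K_{m-1}-x_mI$, we have $\mathbb E[K_{m-1}XK_{m-1}^\dagger]=x_m^2X+\mathbb E[J_mXJ_m^\dagger]$ for every $X$. The label $y(m)$ is independent of $K_{m-1}$. The expectation in (2) is therefore $\big(\sum_mb_mx_m^2\big)\mathcal I_y$ plus a CP map. Finally,
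$$\sum_{m=1}^Nb_mx_m^2=\sum_{m=1}^N\frac{2(N-m)+\nu}{(N+\nu-1)^2}=\frac N{N+\nu-1}.\qquad∎$$

**Corollary 1.** Let $\mathcal J$ consist of local instruments with parameters $\lambda_1,\dots,\lambda_k$, followed by stochastic post-processing of their outcomes. Suppose each sender shares randomness with Bob and has $N_i$ messages. Then $\mathcal J$ can be simulated with diamond-norm error at most $2\sum_i(\lambda_i-1)/(N_i+\lambda_i-1)$.

*Proof.* Complete each encoder to an instrument by adding the missing branch to message 1. The CP order is preserved by tensor products and post-processing. So the simulated channel is $c\mathcal J+(1-c)\mathcal J'$ for some channel $\mathcal J'$, with $c=\prod_iN_i/(N_i+\lambda_i-1)$. ∎

This bound holds for all inputs, but it does not limit the common randomness as [1, Thm. 5] does. In PD the common randomness will be removed altogether.

## IV. Multi-Party Purity Distillation in the One-Shot Regime

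### A. Protocols as rank-constrained tests

Write $\mathbf g=(g_0,\dots,g_k)$. Let $F(\underline M,\mathbf g)$ be the maximum of $\mathrm{acc}(\underline\Lambda,T)$ over sub-POVMs $\{\Lambda^{(i)}_m\}_{m\in[M_i]}$ and tests $T$ satisfying
$$\operatorname{rank}\Lambda^{(i)}_m\le g_i,\qquad\sum_{\underline m}\mathrm{Tr}\,T_{\underline m}\le g_0 .\tag{3}$$

**Lemma 1** (proved in App. A)**.** Let $D=d_0M_1\cdots M_k$.

(a) Every protocol with sizes $(\underline M,\mathbf g)$ has fidelity at most $F(\underline M,\mathbf g)$.

(b) This fidelity is attained with $l_i=M_ig_i/\gcd(M_ig_i,d_i)$ for $i\in[k]$ and $l_0=g_0/\gcd(g_0,D)$. In particular, $s_i\le d_i$ and $s_0\le D$.

(c) If $b$ divides $M_i$, replacing $(M_i,g_i)$ by $(M_i/b,\,bg_i)$ does not decrease $F$.

An *$(N,g,q)$ random code* is a random list $(y(m),\Lambda_m)_{m\in[N]}$ in which each label has law $q$ and the $\Lambda_m$ form a sub-POVM with ranks at most $g$. Its *mean* is the sub-POVM $\bar\mu_y=\mathbb E\sum_m\mathbb 1\{y(m)=y\}\Lambda_m$.

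**Lemma 2.** Take independent $(N_i,g_i,q_i)$ random codes and a test $T$. Put $G=N_1\cdots N_k\sum_{\underline y}q(\underline y)\mathrm{Tr}\,T_{\underline y}$. For every positive integer $g_0$,
$$\mathrm{acc}(\underline{\bar\mu},T)\le\min\big\{G,\ (1+G/g_0)\,F(\underline N,\mathbf g)\big\}.$$

*Proof.* For a realization $c$ of the codes, let $v_c=\sum_{\underline m}\mathrm{Tr}[\rho(\Lambda_{\underline m}\otimes T_{\underline y(\underline m)})]$ and $G_c=\sum_{\underline m}\mathrm{Tr}\,T_{\underline y(\underline m)}$. Then $v_c\le G_c$. Dividing the test by $1+G_c/g_0$ makes it satisfy (3), so $v_c\le(1+G_c/g_0)F(\underline N,\mathbf g)$. By independence, $\mathbb Ev_c=\mathrm{acc}(\underline{\bar\mu},T)$ and $\mathbb EG_c=G$. ∎

### B. Matching achievability and converse

**Definition 2** (Test channels)**.** A test channel consists of a sub-POVM $\mu^{(i)}$ on each $A_i$ and a full-support PMF $q_i$ on its alphabet. Associate with it
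$$\mathsf a_i=\log\max_y\frac{\|\mu^{(i)}_y\|}{q_i(y)},\qquad \mathsf h_i=\log\max_y\frac{\mathrm{Tr}\,\mu^{(i)}_y}{q_i(y)},\qquad \mathsf t^\varepsilon=D_H^\varepsilon(\sigma^{\underline YB}\|\,q\otimes I_B).$$
Let $P_\star^\varepsilon(\underline M)$ be the maximum of $\log d-\sum_{i=0}^k\log g_i$ over test channels and positive integers $g_i$ satisfying
$$\log M_i\ge\mathsf a_i,\qquad\log(M_ig_i)\ge\mathsf h_i\quad(i\in[k]),\qquad\sum_{i=1}^k\log M_i-\log g_0\le\mathsf t^\varepsilon.\tag{4}$$

Here $\mathsf a_i$ is a max-information and $\mathsf h_i$ plays the role of a max-entropy of $A_i$. Allowing sub-POVMs provides the smoothing. Neither the alphabets nor the ranks are constrained.

**Theorem 2.** Let $0\le\varepsilon<1$, let $L$ be a positive integer, and define $\varepsilon'$ by $1-\varepsilon'=(1-\varepsilon)\big(\frac L{L+1}\big)^{k+1}$.

(a) $P^\varepsilon(\underline M)\le P_\star^\varepsilon(\underline M)$.

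(b) $P^{\varepsilon'}(\underline M)\ge P_\star^\varepsilon(\underline M)-(2k+1)\log L$.

(c) Suppose $L$ and all $d_i$ and $M_i$ are powers of two. Then net purity $P_\star^\varepsilon(\underline M)-(2k+1)\log(2L)$ is achievable at fidelity at least $1-\varepsilon'$ and message sizes at most $M_i$, with each sender borrowing at most $\log(2L)$ qubits and Bob borrowing none.

**Remark 2.** The choice $L=\lceil(k+1)/\delta\rceil$ gives $\varepsilon'\le\varepsilon+\delta$. The choice $L=1$ loses no purity and a factor $2^{k+1}$ in fidelity. For one sender, Buscemi et al. [7] give nearly matching bounds, and an ancilla of $O(\log\frac1\varepsilon)$ qubits when communication is unlimited. Part (c) holds at every rate and for every $k$. Rounding a relaxed converse into a protocol is an established method; see [13] for channel simulation.

*Proof.* Put $r_i(y)=M_iq_i(y)$. The optimal operator for $\mathsf t^\varepsilon$ may be dephased in $\underline Y$. Thus (4) says that some test with $\mathrm{acc}(\underline\mu,T)\ge1-\varepsilon$ satisfies
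$$\|\mu^{(i)}_y\|\le r_i(y),\qquad\mathrm{Tr}\,\mu^{(i)}_y\le g_ir_i(y),\qquad\sum_{\underline y}\Big(\prod_ir_i(y_i)\Big)\mathrm{Tr}\,T_{\underline y}\le g_0.\tag{5}$$

**Converse.** By Lemma 1(a), a protocol of fidelity at least $1-\varepsilon$ yields a solution of (3) with acceptance probability at least $1-\varepsilon$. Pad it with zero operators if it uses fewer than $M_i$ messages. Then $\mu^{(i)}=\Lambda^{(i)}$ and uniform $q_i$ satisfy (5). With (1), this proves (a).

**Design of the codes.** Assume (5). The eigenvalues of $\mu^{(i)}_y/r_i(y)$ lie in the polytope $\{x\in[0,1]^{d_i}:\sum_jx_j\le g_i\}$, whose vertices are $0/1$ vectors. Hence
$$\mu^{(i)}_y=r_i(y)\sum_jt(j|y)\Pi_{y,j}$$
for a conditional PMF $t$ and projectors $\Pi_{y,j}$ of rank at most $g_i$. Refine the outcome $y$ to $(y,j)$, with probability $q_i(y)t(j|y)$, and let the test ignore $j$. This preserves (5) and the acceptance probability, and every effect now has rank at most $g_i$.

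Apply Thm. 1 to $\mathcal I_y=\mathrm{Tr}[\mu_y^{(i)}\,\cdot\,]$ with $\lambda=M_i$ and $N=LM_i$. The effects $W_m^\dagger\mu^{(i)}_{y(m)}W_m$ form an $(LM_i,g_i,q_i)$ random code whose mean satisfies $\bar\mu^{(i)}_y\ge\frac L{L+1}\mu^{(i)}_y$.

**Analysis.** Tensoring these inequalities gives $\mathrm{acc}(\underline{\bar\mu},T)\ge(\frac L{L+1})^k(1-\varepsilon)$. In Lemma 2 we have $G\le L^kg_0$. Giving Bob a garbage register of dimension $L^{k+1}g_0$ therefore yields
$$F\big(L\underline M,\,(L^{k+1}g_0,g_1,\dots,g_k)\big)\ge1-\varepsilon'.\tag{6}$$
Lemma 1(c) with $b=L$ returns each message size to $M_i$, at a further total cost of $k\log L$. This proves (b).

**Ancilla size.** Round each $g_i$ up to a power of two, at a total cost of at most $k+1$ qubits. For each sender with $M_ig_i>d_i$, put
$$m_i=\min\{M_i,d_i\},\qquad M_i'=2m_i,\qquad g_i'=d_i/m_i\le g_i,$$
$$r_i'(y)=\max\big\{\|\mu^{(i)}_y\|,\ \mathrm{Tr}\,\mu^{(i)}_y/g_i'\big\}.$$
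Each of the two terms in the maximum sums over $y$ to at most $m_i$, so $\sum_yr'_i(y)\le M_i'$. Delete symbols with $r_i'(y)=0$. Put any remaining weight on a new symbol with zero effect and zero test, so that $r_i'/M_i'$ is a PMF. For the other senders, let the primed quantities equal the unprimed ones.

By (5), $g_i'r_i'\le g_ir_i$. So (5) holds for the primed quantities with $g_0'=g_0\prod_{i\ge1}g_i/g_i'$. The product of the garbage dimensions is unchanged, and now $M_i'g_i'\le2d_i$ and $M_i'\le 2M_i$.

Apply (6) to the primed quantities. Then reduce each message size to at most $M_i$ by Lemma 1(c), with a power of two $b\le2L$. The total loss is at most $(2k+1)\log(2L)$. For each sender, message size times garbage size is a power of two not exceeding $2Ld_i$, so Lemma 1(b) gives $l_i\le2L$. If Bob's garbage dimension exceeds $D$, lower it to $D$, which does not affect (3). It then divides $D$, so $l_0=1$. ∎

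With unlimited communication the answer is simpler. Let $\beta^\varepsilon$ be the infimum of $\mathrm{Tr}[\mathsf T]/d$ over operators $\mathsf T=\sum_{\underline y}\mu_{\underline y}\otimes T_{\underline y}$ with $\mathrm{Tr}[\rho\mathsf T]\ge1-\varepsilon$. This is the best type-II error for testing $\rho$ against $I/d$ when the senders measure locally and Bob decides.

**Corollary 2.** With unlimited message sizes,
$$P^\varepsilon\ \le\ -\log\beta^\varepsilon\ \le\ P^{\varepsilon'}+(k+1)\log L+\log\tfrac2{1-\varepsilon}.$$

*Proof.* A solution of (3) has $\mathrm{Tr}\,\mathsf T\le g_0\cdots g_k$, which gives the first inequality. Conversely, given $\mathsf T$, complete its sub-POVMs to POVMs, with zero tests on the new outcomes. Then (5) holds with $M_i=d_i$, $g_i=1$, $r_i(y)=\mathrm{Tr}\,\mu_y^{(i)}$ and $g_0=\lceil\mathrm{Tr}\,\mathsf T\rceil$. Since $\mathrm{Tr}\,\mathsf T\ge1-\varepsilon$, we have $g_0\le2\,\mathrm{Tr}\,\mathsf T/(1-\varepsilon)$. Now apply (6). ∎

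This extends the known link between purity and hypothesis testing on a single system [15]. For bipartite pure states, $\beta^\varepsilon$ was computed by Owari and Hayashi [14].

### C. An explicit inner bound

**Theorem 3.** Fix POVMs $\mu^{(i)}$ with outcome laws $p_i$, and let $0<\delta\le\frac1{5(k+1)^2}$. Put
$$\mathsf n_i=\big\lceil I_2^\delta(Y_i:E_i)_{\sigma_i}+2\log\tfrac1\delta\big\rceil .$$
For all $R_1,\dots,R_k\ge0$, there is a protocol with $\log M_i\le R_i$, fidelity at least $1-5(k+1)^2\delta$ and net purity at least
$$\log d-\sum_{i=1}^k\Big[H_0^\delta(A_i|Y_i)+\mathsf n_i+(\mathsf n_i-\lfloor R_i\rfloor)^+\Big]+D_H^\delta(\sigma^{\underline YB}\|\,p\otimes I_B)-\log\frac2\delta,\tag{7}$$
where $p=p_1\otimes\cdots\otimes p_k$.

*Proof.* The senders use the likelihood instruments of [1]. The improvement comes from Bob, who compresses the messages jointly with $B$ and decodes nothing. No binning or multipartite covering is needed.

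**Design of the codes.** Fix a sender and drop the index $i$. Let $N=2^{\mathsf n}$; App. B shows that $\mathsf n\ge0$. Draw $y(1),\dots,y(N)$ independently from the outcome law $p$, and define
$$\bar V=\sum_m|m\rangle\otimes\sqrt{\frac{\mu_{y(m)}}{Np(y(m))}},\qquad S=\sqrt{\rho^A}\,\bar V^\dagger\bar V\sqrt{\rho^A}.$$
Take a polar decomposition $\bar V\sqrt{\rho^A}=V\sqrt S$ with $V$ an isometry. Let the projectors $\Pi_y$ attain $H_0^\delta(A|Y)=\log g$. The effects $\Lambda_m=V^\dagger(|m\rangle\langle m|\otimes\Pi_{y(m)})V$ form an $(N,g,p)$ random code. The Powers–Størmer inequality [17] and Lemma 3 in App. B give
$$\mathbb E\big\|(V-\bar V)|\varphi\rangle\big\|^2=\mathbb E\big\|\sqrt{\rho^A}-\sqrt S\big\|_2^2\le\mathbb E\|\rho^A-S\|_1\le3\delta.\tag{8}$$

**Analysis.** Let $T$ attain $D_H^\delta$ in (7). Let $e_i$ be one minus the acceptance probability after the first $i$ POVMs are replaced by the means of their codes. Then $e_0\le\delta$.

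At step $i$, the other sub-POVMs together with $T$ define operators $0\le Q_y\le I$ on $E_i$, indexed by sender $i$'s outcome. Put $Q=\sum_m|m\rangle\langle m|\otimes\Pi_{y(m)}\otimes Q_{y(m)}$. Since $V$ is an isometry,
$$e_i=\mathbb E\big\|\sqrt{I-Q}\,V|\varphi\rangle\big\|^2 .$$
Since $I-\Pi_y\otimes Q_y\le(I-\Pi_y)\otimes I+I\otimes(I-Q_y)$,
$$\mathbb E\big\|\sqrt{I-Q}\,\bar V|\varphi\rangle\big\|^2=\sum_y\langle\varphi|\sqrt{\mu_y}\,(I-\Pi_y\otimes Q_y)\sqrt{\mu_y}|\varphi\rangle\le\delta+e_{i-1}.$$
Minkowski's inequality and (8) give $\sqrt{e_i}\le\sqrt{e_{i-1}+\delta}+\sqrt{3\delta}$. For $x\ge2$ we have $\sqrt{x^2+1}+\sqrt3\le x+2$. By induction, $e_k\le4(k+1)^2\delta$.

**Conclusion.** In Lemma 2, $\log G=\sum_i\mathsf n_i-D_H^\delta$, and $G\ge1-e_k\ge\delta$. Choose $g_0=\lceil G/\delta\rceil\le2G/\delta$. Then
$$F\ge\frac{1-e_k}{1+\delta}\ge1-5(k+1)^2\delta.$$
Apply Lemma 1(c) with $\log b=(\mathsf n_i-\lfloor R_i\rfloor)^+$ for each sender, and use (1). ∎

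We now compare with [1, Thm. 7]. For $k=2$, put
$$\alpha_i=I_2^\varepsilon(Y_i:E_i)+2\log\tfrac1\varepsilon,\qquad J=D_H^\varepsilon(\sigma^{Y_1Y_2}\|p_1\otimes p_2),\qquad\gamma=J-\log\tfrac1\varepsilon.$$
That theorem assumes
$$R_i>\alpha_i-\gamma+2,\qquad R_1+R_2>\alpha_1+\alpha_2-\gamma+4.\tag{9}$$
It achieves, with trace-norm error $14\varepsilon^{1/4}$, every purity below
$$P_{\rm BP}=\log d-\sum_{i=1}^2\big[\widetilde H^\varepsilon_{\max}(A_i|Y_i)+\alpha_i\big]-\widetilde H^\varepsilon_{\max}(B|Y_1Y_2)-4.$$
Here $\widetilde H^\varepsilon_{\max}$ is the least $\log r$ such that, on a set of outcomes of probability above $1-\sqrt\varepsilon$, each conditional state has weight at least $1-\varepsilon$ on a projector of rank at most $r$. The error bound is vacuous unless $\varepsilon<7^{-4}$.

**Proposition 1** (proved in App. C)**.** Let $0<\varepsilon<7^{-4}$ and assume (9). With the same measurements, rates and error bound, Thm. 3 achieves net purity at least
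$$P_{\rm BP}+\Big[J-\sum_{i=1}^2(\alpha_i-R_i)^+\Big]+\frac32\log\frac1\varepsilon+1.$$
The bracket is nonnegative, and it equals $J$ when both $R_i\ge\alpha_i$.

## V. Multi-Party Purity Distillation in the Asymptotic Regime

### A. The capacity region

**Definition 3.** For local POVMs, let $C(\underline Y:B)=\sum_iH(Y_i)+H(B)-H(\underline YB)$ be the total correlation of $\sigma^{\underline YB}$. Define
$$\Delta(\rho,\underline R)=\sup_{\underline\mu}\Big\{C(\underline Y:B)-\sum_{i=1}^k\big(I(Y_i:E_i)_{\sigma_i}-R_i\big)^+\Big\}.$$

**Theorem 4.** For every state and all rates,
$$\mathsf P(\underline R)=\kappa+\lim_{n\to\infty}\frac1n\Delta(\rho^{\otimes n},n\underline R)\ \ge\ \kappa+\Delta(\rho,\underline R).$$

**Remark 3** (Comparison with prior work)**.** For $k=2$ we have $C=I(Y_1Y_2:B)+I(Y_1:Y_2)$. The rate conditions of [1, Thm. 8] imply that the penalty in Defn. 3 is at most $I(Y_1:Y_2)$. So our single-letter bound contains theirs, and at large rates it adds $I(Y_1:Y_2)$ for the same measurements. Their bound never exceeds $\kappa+H(B)$, even when applied to blocks.

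For $k=1$, Thm. 4 is the result of [4]. The regularization cannot simply be dropped. For $k=1$ and unlimited rate, $H(B)-\Delta$ is an entanglement of formation [18], which is not additive [19]. We do not claim a strong converse.

*Proof.* Product POVMs show that $\Delta(\rho^{\otimes n},n\underline R)$ is superadditive in $n$. The chain rule gives $C\le\sum_iI(Y_i:E_i)\le\sum_i H(A_i)$, so it grows at most linearly. The limit thus exists and equals the supremum over $n$.

**Achievability.** Apply Thm. 3 to $n$ copies of the POVMs, with a small fixed $\delta$, and use Fact 1. We have
$$D(\sigma^{\underline YB}\|p\otimes I_B)=C(\underline Y:B)-H(B).$$
Conditioned on $Y_i$, the post-measurement state of $A_iE_i$ is pure. Hence $H(A_i|Y_i)+I(Y_i:E_i)=H(A_i)$. Substituting into (7) gives $\mathsf P\ge\kappa+\Delta(\rho,\underline R)$. Applying this to blocks of any fixed length, with leftover copies treated as garbage, gives the regularized bound.

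**Converse.** Take a protocol for $\rho^{\otimes n}$ with fidelity at least $1-\varepsilon$. By Lemma 1 we may assume $\log s_i=O(n)$ for every $i$, however large the original ancillas were. By Fano's inequality, each output register then has entropy at most $\xi=O(1+\varepsilon n)$.

Let $Y_i$ be the $i$-th message. It is the outcome of a POVM on $A_i^n$, and $I(Y_i:E_i^n)\le nR_i$. Unitaries and pure ancillas preserve entropy, and dephasing does not decrease it. Subadditivity therefore gives
$$nH(A_i)\le\xi+\log g_i+H(Y_i),\qquad H(\underline YB^n)\le\xi+\log g_0.$$
By (1), the net purity is at most
$$n\kappa+C(\underline Y:B^n)+(k+1)\xi\ \le\ n\kappa+\Delta(\rho^{\otimes n},n\underline R)+(k+1)\xi.$$
Divide by $n$, let $n\to\infty$, and then let $\varepsilon\to0$. ∎

The message sizes in Thm. 3 are powers of two. For qubit systems, Thm. 2(a) and (c) therefore show that the capacity is attained at error $\varepsilon$ with $O(\log(k/\varepsilon))$ borrowed qubits per sender, independently of $n$.

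### B. A single-letter formula for networks of sources

**Definition 4.** A *maximally correlated source* shared by a set $e\subseteq\{0,\dots,k\}$ of parties is a state
$$\rho_e=\sum_{x,x'}c_{xx'}\,|x\cdots x\rangle\langle x'\cdots x'|.$$
Let $h_e$ be the entropy of any one share. A *network* is a finite tensor product of such sources.

Shared randomness, bipartite pure states and dephased GHZ states are all sources of this kind.

**Theorem 5.** For a network, with $u_0=0$,
$$\mathsf P(\underline R)=\kappa+\min_{\underline u\in[0,1]^k}\Big\{\sum_{i=1}^ku_iR_i+\sum_eh_e\Big(\sum_{i\in e}(1-u_i)-1\Big)^+\Big\}.\tag{10}$$

**Remark 4.** The converse is an entropic relative of Finner's inequality, whose quantum version for bipartite sources is proved in [20]. Related entropy inequalities for quantum networks appear in [21]. The step from a random set to nested sets below is the standard Lovász-extension argument [22].

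*Proof.* **Converse.** The state $\rho^{\otimes n}$ is a network with entropies $nh_e$. By Thm. 4, it suffices to bound $\Delta(\rho,\underline R)$ by the expression in braces. By continuity, we may assume every $u_i<1$.

Purify each source separately. For $i\in e$, let $E_{i,e}$ be the whole purified source except party $i$'s share. For a sender $i$ and a set $\mathcal S$ of her sources, define
$$f_i(\mathcal S)=I\big(Y_i:(E_{i,e})_{e\in\mathcal S}\big)_{\sigma_i},\qquad h(\mathcal S)=\sum_{e\in\mathcal S}h_e.$$
The systems $E_{i,e}$ are independent and have entropies $h_e$. Strong subadditivity thus makes $f_i$ supermodular. Also, since $Y_i$ is classical,
$$f_i(\mathcal S)\le\min\{I(Y_i:E_i),\,h(\mathcal S)\}.\tag{11}$$

Order the parties $0,\dots,k$ in any way. Let $\mathcal S_i$ be the set of sources that $i$ shares with an earlier party. With $Y_0=B$, the chain rule gives
$$C(\underline Y:B)=\sum_{i=0}^kI\big(Y_i:(Y_j)_{j\text{ before }i}\big)\le h(\mathcal S_0)+\sum_{i=1}^kf_i(\mathcal S_i).\tag{12}$$
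For a sender, the bound is data processing, after dropping the sources she does not share, which are independent of the rest. For Bob, the shares outside $\mathcal S_0$ are independent of his other shares and the earlier outcomes jointly, and those outcomes are classical.

Now order the parties by independent exponential random variables with rates $1-u_i$. Put $w_e=\sum_{j\in e}(1-u_j)$. For $i\in e$,
$$\pi_{i,e}:=\Pr[e\in\mathcal S_i]=1-\frac{1-u_i}{w_e}.$$
Fix a sender $i$ and list her sources $e_1,e_2,\dots$ by decreasing $\pi_{i,e}$. Put $\mathcal U_j=\{e_1,\dots,e_j\}$. Supermodularity gives
$$f_i(\mathcal S)\le\sum_{j:\,e_j\in\mathcal S}\big[f_i(\mathcal U_j)-f_i(\mathcal U_{j-1})\big].$$
Taking expectations, and using the two bounds in (11) for $t\le u_i$ and $t>u_i$ respectively,
$$\mathbb Ef_i(\mathcal S_i)\le\int_0^1f_i(\{e:\pi_{i,e}>t\})\,dt\le u_iI(Y_i:E_i)+\sum_{e\ni i}h_e(\pi_{i,e}-u_i)^+.$$
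Likewise $\mathbb Eh(\mathcal S_0)=\sum_{e\ni0}h_e(\pi_{0,e}-u_0)^+$. Since $\pi_{i,e}-u_i=(1-u_i)(1-1/w_e)$, we have $\sum_{i\in e}(\pi_{i,e}-u_i)^+=(w_e-1)^+$. Averaging (12) gives
$$C(\underline Y:B)\le\sum_{i=1}^ku_iI(Y_i:E_i)+\sum_eh_e(w_e-1)^+.$$
The converse follows because $ua-(a-R)^+\le uR$ for $u\in[0,1]$.

**Achievability.** Ignore sources with $|e|=1$ or $h_e=0$, which contribute nothing to the minimum in (10). Choose $x_{e,i}\in[0,h_e]$ for $i\in e$, with $\sum_{e\ni i}x_{e,i}\le R_i$ for each sender. On $n$ copies, let party $i$ measure the first $\lfloor nx_{e,i}/h_e\rfloor$ copies of source $e$ in its distinguished basis. Bob's measurement serves only to bound $C$ from below.

Then $I(Y_i:E_i^n)\le H(Y_i)\le nR_i$, so there is no penalty. Parties who measure the same copy obtain the same symbol. Thm. 4 therefore gives
$$\mathsf P(\underline R)\ge\kappa+\sum_e\Big(\sum_{i\in e}x_{e,i}-\max_{i\in e}x_{e,i}\Big).$$
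Maximizing over $x$ is a linear program. Attach multipliers $u_i\ge0$ to the rate constraints. The Lagrangian separates over the sources, and source $e$ has maximum $h_e\big(\sum_{i\in e}(1-u_i)^+-1\big)^+$. Taking $u_i>1$ never lowers the dual value, so strong duality gives (10). ∎

**Example 1.** For a GHZ state of $k+1$ qubits, $\kappa=0$ and $\mathsf P(\underline R)=\sum_i\min\{R_i,1\}$. For $k=2$ and $R_1=R_2=1$ this is $2$. The bound of [1] is at most $H(B)=1$.

**Example 2.** Every pure tripartite qubit stabilizer state is locally unitarily equivalent to a product of GHZ states, Bell pairs and local pure states [23]. Suppose there are $t$ GHZ states, $b_i$ Bell pairs between Alice$_i$ and Bob, and $b_{12}$ Bell pairs between the senders. Put $\chi_i=t+b_i$. The objective in (10) is linear on each side of the line $u_1+u_2=1$, so its minimum is at a corner of the square:
$$\mathsf P(R_1,R_2)=\kappa+\min\{R_1+R_2,\ R_1+\chi_2,\ \chi_1+R_2,\ \chi_1+\chi_2+b_{12}\}.$$
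Here $H(B)=t+b_1+b_2$. At large rates, the regularized bound of [1] thus falls short of the capacity by at least $t+b_{12}$.

## Appendix A. Proof of Lemma 1

(a) Let $U_i$ be party $i$'s unitary. Let $C_i=\langle0|_{\rm out}U_i|0\rangle_{\rm anc}$, which is a contraction. The fidelity is the trace that remains after applying $C_1,\dots,C_k$ to $\rho$, dephasing the messages and applying $C_0$. It equals $\mathrm{acc}(\underline\Lambda,T)$ for
$$\Lambda_m^{(i)}=C_i^\dagger(|m\rangle\langle m|\otimes I_{g_i})C_i,\qquad T_{\underline m}=\langle\underline m|C_0^\dagger C_0|\underline m\rangle.\tag{13}$$
These operators satisfy (3), since $\mathrm{Tr}\,C_0C_0^\dagger\le g_0$.

(b) Take an optimal solution of (3). The objective is linear in $T$, and the extreme feasible tests are families of projectors. So we may assume that $\bigoplus_{\underline m}T_{\underline m}$ is a projector of rank at most $g_0$. Factor this projector through $\mathbb C^{g_0}$ and each $\Lambda_m^{(i)}$ through $\mathbb C^{g_i}$. This gives contractions $C_i$ satisfying (13).

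The fidelity is a positive semidefinite quadratic form in each $C_i$, hence convex in it. We may therefore replace the $C_i$ in turn by extreme contractions, that is, by isometries or adjoints of isometries.

An extreme contraction $C:\mathbb C^a\to\mathbb C^b$ equals $\langle0|U|0\rangle$ for a unitary $U:\mathbb C^a\otimes\mathbb C^l\to\mathbb C^s\otimes\mathbb C^b$ whenever $al=sb$. To see this, send $\psi\otimes|0\rangle$ to $|0\rangle\otimes C\psi$ for $\psi\perp\ker C$. Embed $\ker C\otimes|0\rangle$ in the orthogonal complement of $|0\rangle\otimes\mathbb C^b$, which has dimension $al-b\ge\dim\ker C$. Then extend to a unitary. The choice $l=b/\gcd(a,b)$ and $s=a/\gcd(a,b)$ proves (b).

(c) Take an optimal solution with projective tests. Merge sender $i$'s messages into groups of $b$ and add the effects in each group. For each group and each choice of the other messages, use the projector onto the sum of the ranges of the $b$ old tests. It dominates each of them, and its trace is at most the sum of theirs. ∎

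## Appendix B. One-Party Covering

For a state $\tau$ and an operator $X$ in its support, Hölder's inequality gives
$$\|X\|_1\le\|\tau^{-1/4}X\tau^{-1/4}\|_2.\tag{14}$$
In particular $I_2^\delta\ge2\log(1-\delta)$, so $\mathsf n_i\ge0$ in Thm. 3. The next lemma is the standard one-party case of Sen's covering bound used in [1]. We include its proof to fix the constants.

**Lemma 3.** The operator $S$ in the proof of Thm. 3 satisfies
$$\mathbb E\|S-\rho^A\|_1\le2\delta+\sqrt{2^{I_2^\delta(Y:E)}/N}.$$

*Proof.* Write $\sigma^{YE}=\sum_y|y\rangle\langle y|\otimes\omega_y$. Up to a transpose and an isometry, $\omega_y$ is $\sqrt{\rho^A}\mu_y\sqrt{\rho^A}$. So we may replace $S$ by $\frac1N\sum_m\omega_{y(m)}/p(y(m))$ and $\rho^A$ by $\omega=\sum_y\omega_y$.

Dephasing $Y$ preserves feasibility in the definition of $I_2^\delta$ and does not increase the objective. So some optimizer is block diagonal, with blocks $\omega_y'$. Define $S'$ from $\omega'_y$ as $S$ is defined from $\omega_y$. Then $\mathbb E\|S-S'\|_1\le\delta$ and $\|\mathbb ES'-\omega\|_1\le\delta$. By (14) and independence,
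$$\big(\mathbb E\|S'-\mathbb ES'\|_1\big)^2\le\frac1N\sum_{y:\,p(y)>0}\frac{\|\omega^{-1/4}\omega_y'\omega^{-1/4}\|_2^2}{p(y)}=\frac{2^{I_2^\delta(Y:E)}}N.\qquad∎$$

## Appendix C. Proof of Proposition 1

Apply Thm. 3 to the POVMs of the instruments chosen in [1], with $\delta=\sqrt\varepsilon+2\varepsilon$. Since $\sqrt\varepsilon<1/49$, we have $\delta<\frac{51}{49}\sqrt\varepsilon<\frac1{45}$. The trace-norm error is at most $2\sqrt{45\delta}\le14\varepsilon^{1/4}$. We bound the terms of (7) in turn.

1. The instruments of [1] have one Kraus operator per outcome. Their conditional states therefore have the same spectra as ours, and $H_0^\delta(A_i|Y_i)\le\widetilde H^\varepsilon_{\max}(A_i|Y_i)$.

2. Multiply the optimal classical test for $J$ by the projectors defining $\widetilde H^\varepsilon_{\max}(B|Y_1Y_2)$, using zero outside their good set. The resulting test rejects with probability at most $\delta$. Hence
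$$D_H^\delta(\sigma^{\underline YB}\|p\otimes I_B)\ge J-\widetilde H^\varepsilon_{\max}(B|Y_1Y_2).$$

3. Since $\delta\ge\sqrt\varepsilon\ge\varepsilon$, we have $\mathsf n_i\le\alpha_i-\log\frac1\varepsilon+1$. This also gives $(\mathsf n_i-\lfloor R_i\rfloor)^+\le(\alpha_i-R_i)^+$.

4. Finally, $\log\frac2\delta\le1+\frac12\log\frac1\varepsilon$.

Substituting these bounds into (7) gives the stated purity. If some $\alpha_i-R_i$ is positive, (9) shows that $\sum_i(\alpha_i-R_i)^+<\gamma<J$. Otherwise the bracket equals $J\ge0$. ∎

## References

[1] I. Bernard and A. Padakandla, "Efficient one-shot simulation of network instruments and multi-party purity distillation," arXiv:2611.09641, 2026.

[2] M. Horodecki et al., "Local information as a resource in distributed quantum systems," *Phys. Rev. Lett.* 90, 100402, 2003.

[3] I. Devetak, "Distillation of local purity from quantum states," *Phys. Rev. A* 71, 062303, 2005.

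[4] H. Krovi and I. Devetak, "Local purity distillation with bounded classical communication," *Phys. Rev. A* 76, 012321, 2007.

[5] T. A. Atif and S. S. Pradhan, "Multi-party quantum purity distillation with bounded classical communication," arXiv:2203.05511, 2022.

[6] S. Chakraborty, A. Nema and F. Buscemi, "One-shot purity distillation with local noisy operations and one-way classical communication," arXiv:2208.05628, 2022.

[7] F. Buscemi, S. Chakraborty, R. Jain, A. Nema and P. Sen, "One-shot non-catalytic distributed purity distillation," arXiv:2403.16466, 2024.

[8] A. Winter, "'Extrinsic' and 'intrinsic' data in quantum measurements," *Commun. Math. Phys.* 244, 157, 2004.

[9] M. Berta, J. M. Renes and M. M. Wilde, "Identifying the information gain of a quantum measurement," *IEEE Trans. Inf. Theory* 60, 7987, 2014.

[10] M. Kotowski and M. Oszmaniec, "Pretty-good simulation of all quantum measurements by projective measurements," arXiv:2501.09339, 2025.

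[11] P. Harsha, R. Jain, D. McAllester and J. Radhakrishnan, "The communication complexity of correlation," *IEEE Trans. Inf. Theory* 56, 438, 2010.

[12] T. Strohmer and R. Vershynin, "A randomized Kaczmarz algorithm with exponential convergence," *J. Fourier Anal. Appl.* 15, 262, 2009.

[13] A. Oufkir, O. Fawzi and M. Berta, "Optimality of meta-converse for channel simulation," arXiv:2410.08140, 2024.

[14] M. Owari and M. Hayashi, "Local hypothesis testing between a pure bipartite state and the white noise state," arXiv:1006.2744, 2010.

[15] G. Gour, M. P. Müller, V. Narasimhachar, R. W. Spekkens and N. Yunger Halpern, "The resource theory of informational nonequilibrium in thermodynamics," *Phys. Rep.* 583, 1, 2015.

[16] M. Tomamichel, *Quantum Information Processing with Finite Resources*, Springer, 2016; M. M. Wilde, *Quantum Information Theory*, 2nd ed., Cambridge University Press, 2017.

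[17] R. T. Powers and E. Størmer, "Free states of the canonical anticommutation relations," *Commun. Math. Phys.* 16, 1, 1970.

[18] M. Koashi and A. Winter, "Monogamy of quantum entanglement and other correlations," *Phys. Rev. A* 69, 022309, 2004.

[19] M. B. Hastings, "Superadditivity of communication capacity using entangled inputs," *Nature Phys.* 5, 255, 2009; P. W. Shor, "Equivalence of additivity questions in quantum information theory," *Commun. Math. Phys.* 246, 453, 2004.

[20] M.-O. Renou, Y. Wang, S. Boreiri, S. Beigi, N. Gisin and N. Brunner, "Limits on correlations in networks for quantum and no-signaling resources," arXiv:1901.08287, 2019.

[21] R. Chaves, C. Majenz and D. Gross, "Information-theoretic implications of quantum causal structures," arXiv:1407.3800, 2014.

[22] L. Lovász, "Submodular functions and convexity," in *Mathematical Programming: The State of the Art*, Springer, 1983.

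[23] S. Bravyi, D. Fattal and D. Gottesman, "GHZ extraction yield for multipartite stabilizer states," *J. Math. Phys.* 47, 062106, 2006.
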